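# A short proof of Mondino's theorem on varifolds minimizing ∫|H|ᵖ and ∫|A|ᵖ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mondino's existence and regularity theorem for integral $m$-varifolds minimizing curvature energies of growth $p>m$. Existence follows from one family of test fields and one passage to the limit. The regularity statement previously rested on a theorem of Hutchinson, whose proof was repaired by Aiex. We prove it directly, by applying Morrey's inequality to a weighted count of affine tangent planes. No monotonicity formula, classification of cones or Lipschitz approximation is needed.

## 1. The theorem

Let $\bar N\subset\mathbb R^S$ be an isometrically embedded Riemannian $n$-manifold, and let $N\subset\bar N$ be compact with nonempty interior. Fix $1\le m\le n-1$ and $p>m$, and put $\alpha=1-m/p$.

Let $G$ be the Grassmannian of $m$-planes in $\mathbb R^S$. We identify planes with their orthogonal projection matrices, and write $\Pi(x)$ for the projection onto $T_x\bar N$. Repeated indices are summed.

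A *varifold in $N$* is a finite Borel measure $V$ on the compact set
$$Z=\{(x,P)\in N\times G: P\subset T_x\bar N\}.$$
Its mass is $|V|$ and its projection to $N$ is $\mu_V$. It is *integral* if $\int\varphi\,dV=\int_M\varphi(x,T_xM)\,\theta(x)\,d\mathcal H^m$, with $M$ countably $m$-rectifiable and $\theta$ taking positive integer values. We treat two notions of curvature together.

**Case H.** The curvature of $V$ is a function $H\in L^1(V;\mathbb R^S)$ such that
$$\int(\operatorname{div}_PX+H\cdot X)\,dV=0\qquad\text{for all }X\in C^1_c(\mathbb R^S;\mathbb R^S),\tag{1}$$
where $\operatorname{div}_PX=P_{ij}D_jX^i$. The mean curvature relative to $\bar N$ is $H^N_i=H_i-P_{jk}D_k\Pi_{ij}$.

**Case A.** The curvature of $V$ is a function $B\in L^1(V;\mathbb R^{S^3})$ such that
$$\int\big(P_{ij}D_j\varphi+B_{ijk}D^*_{jk}\varphi+B_{jij}\varphi\big)\,dV=0\tag{2}$$
for all $i$ and all $\varphi\in C_c^1(\mathbb R^S\times\mathbb R^{S^2})$. Here $D$ and $D^*$ differentiate in $x$ and $P$ respectively. The second fundamental form relative to $\bar N$ is
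$$A^k_{ij}=P_{lj}B_{ikl}-P_{lj}P_{ir}D_r\Pi_{kl}.$$
Taking $\varphi$ independent of $P$ near $G$ gives (1) with $H_i=B_{jij}$.

Write $K$ for $H$ or $B$, and $q$ for $H^N$ or $A$. In both cases $q=q(x,P,K)$ is continuous, and affine in $K$. Let $F(x,P,q)$ be continuous and convex in $q$, with $F\ge c|q|^p$ for some $c>0$. Mondino's integrands satisfy these conditions. Put
$$E(V,K)=\int F\big(x,P,q(x,P,K)\big)\,dV.$$

Let $\mathcal V$ be the class of nonzero integral varifolds in $N$ that have a curvature. For these $K$ is unique (see [H1, 5.2.2] for case A), so we write $E(V)$. Set $\beta=\inf_{\mathcal V}E$.

**Theorem 1** (Mondino [Mo, Theorems 1.1 and 1.3]). *In each of the two cases, at least one of the following holds.*

**(a)** *$N$ contains a nonzero varifold, not necessarily rectifiable, that has a curvature with $q=0$ almost everywhere.*

**(b)** *The infimum $\beta$ is positive and attained, and every minimizer $V$ has the following properties.*

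- **(b1)** *$V$ is not the sum of two members of $\mathcal V$.*
- **(b2)** *$\operatorname{spt}\mu_V$ has positive diameter.*
- **(b3)** *In case A, $V$ has a unique tangent cone at each $x_0\in\operatorname{spt}\mu_V$. This cone is a finite sum of planes $P_i$ with positive integer multiplicities $Q_i$. Near $x_0$, $V$ is the sum of the graphs of $Q_i$-valued $C^{1,\alpha}$ functions over the planes $x_0+P_i$.*

As in Mondino's proof, positivity and (b1) are established when (a) fails. They can be false otherwise: a doubled equator in a round sphere minimizes $\int|q|^p\,dV$.

We now specify the terms in (b3). A $Q$-valued function $f$ on a ball $\Delta\subset\mathbb R^m$ assigns to each point an unordered $Q$-tuple in $\mathbb R^{S-m}$. We prove $C^{1,\alpha}$ regularity in the following form. For each $y$ there are affine maps $\ell^y_1,\dots,\ell^y_Q$ whose values at $y$ form $f(y)$. For any $y,y'$, they can be ordered so that
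$$|\ell_j^{y}(y')-\ell_j^{y'}(y')|\le C|y-y'|^{1+\alpha},\qquad |D\ell_j^y-D\ell_j^{y'}|\le C|y-y'|^\alpha.\tag{3}$$
Thus $f$ is affinely approximable at every point, and its first-order jet is $\alpha$-Hölder. Its *graph* is the varifold
$$\varphi\mapsto\int_\Delta\sum_{j=1}^Q\varphi\big((y,\ell^y_j(y)),\operatorname{graph}D\ell^y_j\big)\,\frac{dy}{J(\ell_j^y)},\qquad J(\ell)=\det(I+D\ell^{\mathsf T}D\ell)^{-1/2}.\tag{4}$$

## 2. Earlier proofs and what is new

**Earlier proofs.** Mondino bounds the mass of a minimizing sequence from above by an isoperimetric inequality, which he proves by compactness following White [W]. He bounds the mass from below using a monotonicity formula and diameter estimates. He then applies the compactness theorems of Allard [Al] and Hutchinson [H1], and proves Hausdorff convergence of the supports to get (b2). The lower mass bound can also be deduced from Allard's isoperimetric inequality [Al, 7.1] or from the monotonicity formula [S, 17.7].

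The deepest assertion is (b3), which Mondino quotes from Hutchinson [H2]. Aiex [Ai] gave a counterexample to Lemma 3.3 of [H2] and repaired the argument. The repaired proof is the only complete one I know. It uses:

- monotonicity formulas;
- Menne's Sobolev–Poincaré inequality for weakly differentiable functions on varifolds;
- nested partitions of the varifold at a sequence of scales;
- a structure theorem for varifolds with $B=0$;
- a multivalued Lipschitz approximation, followed by Hutchinson's Hölder estimates.

**What is new.** The statement of Theorem 1 is Mondino's. The proof is simplified in two ways.

1. The main contribution is Section 4, which proves (b3) with none of the five ingredients above. Identity (2) shows that a weighted count of the affine tangent planes over $y\in\mathbb R^m$ is an ordinary $W^{1,p}$ function of $y$. Morrey's inequality and Hall's marriage theorem then give both estimates in (3) at once. Uniqueness of the tangent cone follows from these estimates.
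2. Section 3 proves existence in both cases with a single passage to the limit. The known lower mass bound is proved in a few lines, without a differential inequality or a covering argument. Diameter estimates and convergence of supports are not needed.

Several ideas are borrowed. Normalizing by the mass comes from [W, Mo]. The test field in Lemma 2 is a smoothing of the classical field $x/|x|^m$. Lemma 3 is the usual Young measure argument and replaces [H1, 4.4.2]. Testing with functions of the tangent plane is Hutchinson's idea. Viewing slices as a weakly differentiable measure-valued map comes from the work of Jerrard–Soner and Ambrosio–Kirchheim on currents; see [AK].

**Quoted results.** We use the area formula and the almost everywhere existence of densities for rectifiable sets, and the theorems of Prokhorov, Jensen, Morrey and Hall. We also use two general facts about integral varifolds, once each.

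**Closure** ([Al, 6.4]; [S, 42.7–42.8]). *A weak limit of integral varifolds $V_k$ satisfying (1), with $\sup_k\int(1+|H_k|)\,dV_k<\infty$, is integral.*

**Locality.** *If $V'\le V$ are integral varifolds with curvatures $K'$ and $K$, then $K'=K$ holds $V'$-almost everywhere.*

Locality follows from [Me, Theorem 1 and the remark after it]: each of these varifolds is almost covered by countably many $C^2$ submanifolds, and its curvature agrees almost everywhere with theirs. For case A see also [Ma].

The original proof needs both facts too. It uses locality tacitly in (b1), when it splits the energy between two summands. We use locality only for that step.

## 3. Existence

**Lemma 2.** *If $V\neq0$ is a compactly supported integral varifold satisfying (1), then*
$$|V|^{\frac1m-\frac1p}\,\|H\|_{L^p(V)}\ge c(m,p)>0.$$

*Proof.* Write $\mu=\mu_V$, and let $\omega_m$ be the volume of the unit $m$-ball. Put the origin at a point where the density of $\mu$ exists and is a positive integer. Then
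$$\Theta:=\sup_{r>0}r^{-m}\mu\{|x|<r\}\in[\omega_m,\infty).$$
The field $X=x\,(r^2+|x|^2)^{-m/2}$ satisfies $|X|\le|x|^{1-m}$ and
$$\operatorname{div}_PX=m\,\frac{r^2+|x|^2-|Px|^2}{(r^2+|x|^2)^{m/2+1}}\ge c\,r^{-m}\mathbf 1_{\{|x|<r\}}.$$
Insert it in (1), apply Hölder's inequality, and take the supremum over $r$:
$$\Theta\le C\|H\|_{p}\Big(\int|x|^{-s}d\mu\Big)^{1-1/p},\qquad s=\frac{(m-1)p}{p-1}<m.$$
Define $R$ by $\Theta R^m=|V|$. Splitting $\{|x|<R\}$ into dyadic annuli gives
$$\int|x|^{-s}d\mu\le|V|R^{-s}+\sum_{j\ge0}(2^{-j-1}R)^{-s}\,\Theta\,(2^{-j}R)^m\le C|V|R^{-s}.$$
Hence $|V|R^{-m}\le C\|H\|_p|V|^{1-1/p}R^{1-m}$, that is, $|V|^{1/p}\le CR\|H\|_p$. Since $R\le(|V|/\omega_m)^{1/m}$, the lemma follows. ∎

**Lemma 3.** *Let $W_k$ be varifolds in $N$ of mass one, with curvatures $K_k$ and $\sup_k\int|K_k|^p\,dW_k<\infty$. Then a subsequence converges to a varifold $W$ of mass one that has a curvature $K$, and along this subsequence $E(W,K)\le\liminf E(W_k,K_k)$.*

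*Proof.* Let $\nu_k$ be the image of $W_k$ under $(x,P)\mapsto(x,P,K_k(x,P))$, and call the third variable $\kappa$. The $p$-th moments are bounded, so a subsequence converges weakly to a probability measure $\nu$ with finite $p$-th moment. Since $p>1$, integrals of continuous functions with at most linear growth in $\kappa$ also converge.

Let $W$ be the marginal of $\nu$ on $Z$, and let $K(x,P)$ be the conditional mean of $\kappa$ given $(x,P)$. The integrands in (1) and (2) are affine in the curvature. So the relevant identity passes from $\nu_k$ to $\nu$, and then to $(W,K)$.

The function $\Phi=F(x,P,q(x,P,\kappa))$ is continuous, nonnegative and convex in $\kappa$. Jensen's inequality and weak convergence give
$$E(W,K)\le\int\Phi\,d\nu\le\liminf\int\Phi\,d\nu_k.\qquad∎$$

**Proof of Theorem 1, apart from (b3).** We first check that $|K|\le C(1+|q|)$ almost everywhere. This is clear in case H.

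In case A, apply (2) to $\varphi h$, where $h(P)$ is an entry of $P-P^{\mathsf T}$ or of $P^2-P$. Since $h$ vanishes on $G$ and $\varphi$ is arbitrary, $B_{ijk}D^*_{jk}h=0$ almost everywhere. So the matrix $B_i=(B_{ijk})_{j,k}$ is symmetric, and $B_i=B_iP+(B_iP)^{\mathsf T}$. As $(B_iP)_{kj}-A^k_{ij}$ is bounded on $Z$, the bound follows.

In both cases, therefore,
$$\int|K|^p\,dV\le C\big(|V|+E(V)\big)\qquad\text{for }V\in\mathcal V.\tag{5}$$

A small smooth $m$-sphere in the interior of $N$ shows that $\beta<\infty$. Let $V_k$ be a minimizing sequence. By Lemma 2 and (5),
$$1\le C|V_k|^{p/m-1}\big(|V_k|+E(V_k)\big).$$
So, along a subsequence, $|V_k|\to a\in(0,\infty]$. Multiplying a varifold by a constant does not change its curvature. By (5), Lemma 3 applies to $W_k=V_k/|V_k|$. It gives a varifold $W$ of mass one with
$$E(W,K)\le\beta/a.$$

If $E(W,K)=0$, then $q=0$ almost everywhere and (a) holds.

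Otherwise $a<\infty$ and $\beta>0$. Then $V_k\to V:=aW$, which is integral by (5) and the closure theorem. Thus $V\in\mathcal V$ and $E(V)\le\beta$, so the infimum is attained.

If a minimizer were $V'+V''$ with $V',V''\in\mathcal V$, locality would give $\beta=E(V')+E(V'')\ge2\beta$, which is impossible. This proves (b1). The support of a nonzero integral varifold has positive $\mathcal H^m$ measure, so it is not a point. This proves (b2). ∎

## 4. Regularity

By (5), a minimizer in case A has $B\in L^p(V)$. The following proposition therefore completes the proof of Theorem 1.

**Proposition 4.** *Let $V$ be a compactly supported integral $m$-varifold in $\mathbb R^S$ satisfying (2) with $B\in L^p(V)$, $p>m$. Then $V$ has the structure described in (b3).*

*Proof.* Let $X(x,P)$ be a compactly supported $C^1$ map $\mathbb R^S\times G\to\mathbb R^S$. Extend it to matrices near $G$ by nearest-point projection, and cut it off. Applying (2) to $\varphi=X^i$ and summing over $i$ gives
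$$\Big|\int\operatorname{div}_PX\,dV\Big|\le C\int|B|\,\big(|X|+|D^*X|\big)\,dV.\tag{6}$$
Here the divergence is taken in $x$ with $P$ fixed.

### Step 1. Slices

Fix $x_0\in\operatorname{spt}\mu_V$ and any plane $P_0\in G$. Choose orthonormal coordinates $x=(y,z)\in\mathbb R^m\times\mathbb R^{S-m}$ with $x_0=0$ and $P_0=\mathbb R^m\times\{0\}$.

Let $\mathcal A$ be the vector space of affine maps $\mathbb R^m\to\mathbb R^{S-m}$, with norm $|\ell|=|\ell(0)|+|D\ell|$. Write $U_r=\{|\ell|<r\}\subset\mathcal A$ and $\Delta_r=\{|y|<r\}\subset\mathbb R^m$.

The pairs $(x,P)$ for which $P$ is a graph over $P_0$ form an open subset of $\mathbb R^S\times G$. On it we use the smooth coordinates $(y,\ell)\in\mathbb R^m\times\mathcal A$ defined by
$$\operatorname{graph}\ell=x+P.$$
The point $(x_0,P_0)$ has coordinates $(0,0)$. The proof rests on two properties of these coordinates:

- Moving $x$ along $P$, with $P$ fixed, does not change $\ell$.
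- Moving $P$, with $x$ fixed, changes $\ell$ by an affine map that vanishes at $y$.

For $y\in\mathbb R^m$ define a measure on $\mathcal A$ by
$$\sigma_y=\sum_x\theta(x)\,\delta_{\ell(x,T_xM)}.$$
The sum runs over the points $x=(y,z)\in M$ at which $T_xM$ exists and is a graph over $P_0$. The Jacobian of the projection $P\to P_0$ is $J(\ell)\le1$, so the area formula reads
$$\int\varphi(y,\ell)\,J(\ell)\,dV=\iint\varphi(y,\ell)\,d\sigma_y(\ell)\,dy.\tag{7}$$
In particular $\sigma_y$ is finite for almost every $y$, and $g(y):=\|B(y,\cdot)\|_{L^p(\sigma_y)}$ belongs to $L^p(\mathbb R^m)$.

### Step 2. A Sobolev estimate

For $0\le\psi\in C^1_c(U_1)$ put
$$u_\psi(y)=\|\psi\|_{L^p(\sigma_y)},$$
$$[\psi]_y=\sup\psi+\sup\big\{|d\psi(\ell)\lambda|:\ \ell,\lambda\in\mathcal A,\ \lambda(y)=0,\ |D\lambda|\le1\big\}.$$
We claim that
$$u_\psi\in W^{1,p}(\Delta_1),\qquad|\nabla u_\psi(y)|\le C\,[\psi]_y\,g(y),\tag{8}$$
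with $C$ independent of $\psi$.

Take $\zeta\in C^1_c(\Delta_1)$ and a unit vector $v\in\mathbb R^m$, and set
$$X=\zeta(y)\,\psi(\ell)^p\,J(\ell)\,(v,D\ell\,v),$$
extended by zero outside the chart. The vector $(v,D\ell\,v)$ lies in $P$, so the first property of the coordinates gives
$$\operatorname{div}_PX=\psi^pJ\,\partial_v\zeta.$$
On the support of $X$ we have $|D\ell|\le1$. There $J$ is bounded below, and $J$ and $D\ell$ have bounded derivatives in $P$. So the second property gives
$$|X|+|D^*X|\le C|\zeta|\,[\psi]_y\,\psi^{p-1}J.$$

Let $w=u_\psi^p\in L^1$. By (6), (7) and Hölder's inequality for $\sigma_y$,
$$\Big|\int w\,\partial_v\zeta\,dy\Big|\le C\int|\zeta|\,[\psi]_y\,g\,w^{1-1/p}\,dy.$$
Since $g\,w^{1-1/p}\in L^1$, this says that $w\in W^{1,1}(\Delta_1)$ and $|\nabla w|\le C[\psi]_y\,g\,w^{1-1/p}$. Applying the chain rule to $(w+t)^{1/p}$ and letting $t\downarrow0$ proves (8).

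### Step 3. Morrey's inequality

Recall that a $W^{1,p}$ function $u$ on an $m$-ball of diameter $\rho$ has a continuous representative, whose oscillation is at most $C\rho^\alpha\|\nabla u\|_p$.

We first choose a good representative of $y\mapsto\sigma_y$. Take a countable family of functions $\psi$ as in Step 2 such that each nonnegative member of $C_c(U_1)$ is a uniform limit of a sequence from the family with a common compact support. On a set $Y\subset\Delta_1$ of full measure, all these $u_\psi$ equal their continuous representatives.

As $y'\in Y$ tends to any $y\in\Delta_1$, the measures $\sigma_{y'}$ are therefore locally bounded in $U_1$ and converge against $C_c(U_1)$. The limit is again a locally finite sum of Dirac masses with integer weights, since each compact set contains a bounded number of atoms. We redefine $\sigma_y$ on $U_1$ to be this limit, which changes it only for a null set of $y$. Now $y\mapsto\sigma_y$ is weakly continuous, and every $u_\psi$ is continuous.

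Fix distinct $y,y'\in\Delta_{1/2}$, and let $\rho=|y-y'|$. Give $\mathcal A$ the norm suggested by (3):
$$\|\lambda\|=\rho^{-1}|\lambda(y')|+|D\lambda|.$$
Note that $|\lambda|\le2\|\lambda\|$.

If $\lambda$ vanishes at a point $\eta$ of the ball with diameter $[y,y']$, then $\|\lambda\|\le2|D\lambda|$. On that ball, therefore, $[\psi]_\eta\le\sup\psi+2\operatorname{Lip}\psi$, where $\operatorname{Lip}$ refers to $\|\cdot\|$. Morrey's inequality and (8) give
$$\big|\,\|\psi\|_{L^p(\sigma_y)}-\|\psi\|_{L^p(\sigma_{y'})}\big|\le C_0\,\rho^\alpha\,(\sup\psi+\operatorname{Lip}\psi),\tag{9}$$
with $C_0>0$ independent of $y,y',\psi$. By mollification, (9) holds for every nonnegative Lipschitz $\psi$ with compact support in $U_1$.

### Step 4. Matching the atoms

Let $Q=\sigma_0(\{0\})$. Choose $r\le1/2$ so that $\sigma_0$ has no atom in $U_{2r}\setminus\{0\}$. By weak continuity and integrality there is $\delta\in(0,1/2)$ with the following property. For each $y\in\Delta_\delta$, the measure $\sigma_y$ has exactly $Q$ atoms $\ell_1^y,\dots,\ell_Q^y$ in $U_r$, counted with multiplicity, and all of them lie in $U_{r/2}$.

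If $Q=0$, then $V$ vanishes on $\Delta_\delta\times U_r$ by (7). Suppose that $Q\ge1$, and put
$$\gamma=\min_{1\le j\le Q}\big(j^{1/p}-(j-1)^{1/p}\big),\qquad\Lambda=3C_0/\gamma.$$
Shrink $\delta$ so that $\Lambda(2\delta)^\alpha\le r/4$.

Take distinct $y,y'\in\Delta_\delta$ and set $\varepsilon=\Lambda|y-y'|^\alpha$. Let $T$ be a nonempty subset of $\{\ell_1^y,\dots,\ell^y_Q\}$. Its open $\varepsilon$-neighbourhood $T^\varepsilon$ for the norm $\|\cdot\|$ lies in $U_r$. The function
$$\psi=\big(1-\operatorname{dist}_{\|\cdot\|}(\cdot,T)/\varepsilon\big)_+$$
satisfies $\mathbf 1_T\le\psi\le\mathbf 1_{T^\varepsilon}$ and $\sup\psi+\operatorname{Lip}\psi\le2/\varepsilon$. So (9) yields
$$\sigma_y(T)^{1/p}-\sigma_{y'}(T^\varepsilon)^{1/p}\le2C_0/\Lambda<\gamma.$$
Both masses are integers between $0$ and $Q$. By the definition of $\gamma$,
$$\sigma_y(T)\le\sigma_{y'}(T^\varepsilon).$$

Thus any $k$ of the atoms over $y$ have, between them, at least $k$ atoms over $y'$ within distance $\varepsilon$. By Hall's marriage theorem, the atoms can be ordered so that
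$$\|\ell^y_j-\ell_j^{y'}\|\le\Lambda|y-y'|^\alpha\qquad(j=1,\dots,Q).$$
This is (3). Comparing (7) with (4), we conclude:

> On the neighbourhood $O(P_0)=\Delta_\delta\times U_r$ of $(x_0,P_0)$, the varifold $V$ is the graph of a $Q$-valued $C^{1,\alpha}$ function with $\ell_1^0=\dots=\ell_Q^0=0$.

### Step 5. Assembling the graphs

By continuity of the atoms,
$$\operatorname{spt}V\cap O(P_0)=\{(y,\ell_j^y):y\in\Delta_\delta,\ 1\le j\le Q\}.$$
This set meets $\{x_0\}\times G$ at most in $(x_0,P_0)$. Since $P_0$ was arbitrary, the compact set $\{P:(x_0,P)\in\operatorname{spt}V\}$ is discrete. It therefore consists of finitely many planes $P_1,\dots,P_k$, and their multiplicities $Q_i$ from Step 4 are positive.

As $\delta\downarrow0$, the set $\operatorname{spt}V\cap O(P_i)$ shrinks to $(x_0,P_i)$. We may thus take these $k$ sets to be disjoint. The compact set $\operatorname{spt}V\setminus\bigcup_iO(P_i)$ misses $\{x_0\}\times G$, so its projection to $\mathbb R^S$ misses a neighbourhood of $x_0$. Over that neighbourhood, $V$ is exactly the sum of the $k$ graphs.

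Finally, in the coordinates belonging to $P_i$, estimate (3) with base point $0$ gives
$$|\ell_j^y(y)|\le C|y|^{1+\alpha},\qquad|D\ell_j^y|\le C|y|^\alpha.$$
After dilation by $1/t$ about $x_0$, the heights and slopes of this graph are $O(t^\alpha)$ over bounded sets. By (4), the dilated graph converges to $P_i$ with multiplicity $Q_i$ as $t\downarrow0$. Hence the dilations of $V$ converge to $\sum_iQ_iP_i$, which is therefore its unique tangent cone at $x_0$. ∎
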